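\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\Hf{\mathcal H_n}
\newcommand\Ha{\widetilde{\mathcal H}_n}
\newcommand\An{\mathcal A_n}
\newcommand\Sn{\mathcal S_n}
\newcommand\Fl{\mathcal F_\lambda}
\newcommand\Pl{\mathcal P_\lambda}
\newcommand\Rl{\mathcal R_\lambda}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Cyclic generators by interpolation]
{An interpolation formula for cyclic generators
of irreducible modules of affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Affine Hecke algebras, Cherednik diagrams, fusion procedure.}

\begin{abstract}
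We give a short proof of the result, stated by Cherednik and proved by
Guizzi, Nazarov and Papi, that the fusion procedure attaches to every
Cherednik diagram a non-zero vector generating an irreducible module of
the affine Hecke algebra of $GL_n$. The existence of the vector and the
irreducibility follow from a single interpolation identity.
\end{abstract}

\maketitle

\section*{Introduction}

The affine Hecke algebra $\Ha$ arises as a convolution algebra on the
group $GL_n$ over a non-Archimedean local field. Its irreducible modules
correspond to the irreducible smooth representations of that group having
a non-zero vector fixed by an Iwahori subgroup. The algebra $\Ha$ depends
on a parameter $q$, and is generated by the finite Hecke algebra $\Hf$
together with commuting invertible elements $X_1,\ldots,X_n$.
When $q$ is not a root of unity, the irreducible modules on which all
eigenvalues of these elements are integer powers of $q$ are labelled by
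Zelevinsky's multisegments \cite{Z,R}.

A multisegment written in a suitable order is a \emph{Cherednik diagram}
$\lambda$. The \emph{fusion procedure} of Cherednik (see \cite{C1,C2} and
the account in \cite{GNP}) starts from a rational function $\varphi_0$ of
$n$ variables with values in $\Hf$. One multiplies $\varphi_0$ by an
explicit scalar function $\delta_\lambda$, restricts the product to a
subspace $\Fl$, and evaluates at a point $z\in\Fl$, where many factors of
$\varphi_0$ may have poles. Guizzi, Nazarov and Papi \cite{GNP} proved that
\begin{enumerate}
\item[(i)] the value $E_\lambda\in\Hf$ exists and is not zero;
\item[(ii)] the left ideal $V_\lambda=\Hf E_\lambda$ is an irreducible
submodule of a principal series module of $\Ha$.
\end{enumerate}
For (i) they use convex orders on the positive roots to rearrange the
factors of $\varphi_0$, cancel the poles one at a time, and find the
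leading term of the result. For (ii) they pass to a quantum affine algebra
and apply theorems of Akasaka and Kashiwara~\cite{AK}.

Here we prove (i) and (ii) directly, assuming only the standard bases of
$\Hf$ and $\Ha$ and elementary facts on the symmetric group.
Let $\tau(h)$ be the coefficient of the longest basis element in
$h\in\Hf$. We write down a product $D_x$ of linear factors in
$X_1,\ldots,X_n$, which has no pole at $x=z$, such that
$$
D_x\cdot h=\tau(h)\,\delta_\lambda(x)\,\varphi_0(x)
$$
for generic $x\in\Fl$ and all $h$ in a certain left ideal $N_\lambda$.
This is Lagrange interpolation: the factors kill all eigenvectors in
$N_\lambda$ but one. The identity shows that $E_\lambda$ exists. At $x=z$
it shows that every non-zero submodule lying in $N_\lambda$ contains
$E_\lambda$. To see that $E_\lambda\neq0$ we apply one linear functional
and get a telescoping product.

The closest precedent for this method is the work of Molev \cite{M}.
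He derived a fusion procedure for ordinary Young diagrams from the
interpolation formulas of Jucys and Murphy for the primitive idempotents
of the symmetric group; see \cite{IMO} for $\Hf$ and \cite{JKLMZ} for a
recent extension. For Young diagrams the commuting elements act
semisimply. For Cherednik diagrams they need not, and our operator $D_z$
on $N_\lambda$ may be nilpotent. The combinatorial Lemma~\ref{shuffle} is a
version of a known property of extremal words in shuffle products, used by
Leclerc \cite{L} and by Kleshchev and Ram \cite{KR}. The eigenbasis of
Lemma~\ref{basis} is classical, and so is the product formula
\eqref{product} for the trivial character; cf.\ \cite{K,R}.
General theorems on simple heads and socles of induced modules
\cite{Z,R,KR,KKKO} offer other approaches to (ii), once (i) is known.
We use none of those theorems. What we believe to be new is the displayed
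identity, its use for both regularity and irreducibility, and the short
proof that $E_\lambda\ne0$.

Section 1 contains the definitions and statements, and deduces the
irreducibility from the identity. The identity is proved in Section 2 and
the non-vanishing in Section~3. As a supplement we show that the modules
$V_\lambda$ are pairwise non-isomorphic, which in \cite{GNP} is also drawn
from \cite{AK}. The factorized expressions for $E_\lambda$ and its leading
term, found in \cite{GNP} in the course of proving (i), are neither used
nor reproved here.

\section{Fusion procedure}

\subsection{Hecke algebras}
Fix a field $K$ and a non-zero $q\in K$ which is not a root of unity.
The setting of \cite{GNP} is $K=\mathbb C(q)$. The $K$-algebra $\Hf$ has
generators $T_1,\ldots,T_{n-1}$, which satisfy the braid relations and
$(T_k-q)(T_k+1)=0$. Let $\Sn$ be the symmetric group, with simple
transpositions $s_k$, length function $\ell$ and longest element $w_0$.
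The products $T_w=T_{k_1}\cdots T_{k_m}$, where $w=s_{k_1}\cdots s_{k_m}$
is reduced, form a basis of $\Hf$ indexed by $\Sn$. We have
$T_uT_w=T_{uw}$ if $\ell(uw)=\ell(u)+\ell(w)$. Otherwise $T_uT_w$ involves
only basis elements of length less than $\ell(u)+\ell(w)$.
Let $\tau(h)$ denote the coefficient of $T_{w_0}$ in $h\in\Hf$.

\begin{lemma}\label{top}
Every non-zero left ideal of $\Hf$ contains an element $h$ with $\tau(h)=1$.
\end{lemma}

\begin{proof}
Take a non-zero element $\sum a_wT_w$ of the ideal, and $u$ of maximal
length with $a_u\neq0$. Since $\ell(w_0u^{-1})+\ell(u)=\ell(w_0)$, it
suffices to multiply this element on the left by $a_u^{-1}\,T_{w_0u^{-1}}$.
\end{proof}

The algebra $\Ha$ is obtained by adjoining to $\Hf$ commuting invertible
elements $X_1,\ldots,X_n$ with $T_kX_kT_k=qX_{k+1}$ and $X_lT_k=T_kX_l$
for $l\neq k,k+1$. Hence
\begin{equation}\label{cross}
X_kT_k=T_kX_{k+1}+(1-q)X_{k+1},\qquad
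X_{k+1}T_k=T_kX_k-(1-q)X_{k+1}.
\end{equation}
The $T_w$ form a basis of $\Ha$ as a right module over
$\An=K[X_1^{\pm1},\ldots,X_n^{\pm1}]$.

For a sequence $x=(x_1,\ldots,x_n)$ and $w\in\Sn$ put
$x^w=(x_{w(1)},\ldots,x_{w(n)})$, so that $(x^u)^w=x^{uw}$. A vector $v$ of
an $\Ha$-module has \emph{weight} $x$ if $X_k\cdot v=x_kv$ for all $k$.
In that case $\Hf v$ is a submodule, because $\Ha=\Hf\An$.

For $x\in(K^\times)^n$ let $M_x$ be the $\Ha$-module induced from the
character $X_k\mapsto x_{n-k+1}$ of $\An$. Thus $M_x$ is the space $\Hf$,
on which $\Hf$ acts by left multiplication, and the vector $1$ has weight
$x^{w_0}$. By \eqref{cross}, the matrix of each $X_k$ on $M_x$ in the basis
$T_w$ depends polynomially on $x$.

\subsection{Cherednik diagrams}
Let $\lambda$ be a diagram of $n$ boxes in $r$ non-empty rows, where row
$i$ consists of the boxes $(i,j)\in\mathbb Z^2$ with $a_i\le j\le b_i$.

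\begin{definition}
We call $\lambda$ a Cherednik diagram if for every $i<r$ we have
$b_{i+1}\le b_i+1$, and equality implies $a_{i+1}\le a_i+1$.
\end{definition}

Fix such a diagram. The \emph{content} of the box $(i,j)$ is $j-i$, so the
contents in row $i$ run from $\alpha_i=a_i-i$ to $\beta_i=b_i-i$.
The definition says that
\begin{equation}\label{order}
i<j\quad\Longrightarrow\quad
\beta_i>\beta_j,\ \text{ or }\ \beta_i=\beta_j\text{ and }\alpha_i\ge\alpha_j.
\end{equation}
Rows $i$ and $j$ are \emph{parallel} if $\alpha_i=\alpha_j$ and
$\beta_i=\beta_j$. Write the numbers $1,\ldots,n$ into the boxes row by
row, starting from row $1$ and going from left to right in each row. Let
$c_k$ be the content of the box containing $k$, and put
$$
z=(q^{c_1},\ldots,q^{c_n}).
$$
Let $\Rl$ be the set of those $k$ for which $k$ and $k+1$ lie in one row.
Let $\Pl$ be the set of pairs $(k,l)$ with $k<l$, such that $k$ and $l$ are
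the first numbers of two parallel rows. Define
$$
\Fl=\{x\in K^n\mid x_{k+1}=qx_k\text{ for all }k\in\Rl\},
\qquad
\delta_\lambda(x)=\prod_{(k,l)\in\Pl}(1-x_l/x_k).
$$
Note that $z\in\Fl$. Call $x\in K^n$ \emph{generic} if its coordinates are
non-zero and distinct. Since $q$ has infinite order, $K$ is infinite and the
generic points of $\Fl$ form the complement in $\Fl$ of finitely many
hyperplanes. So an identity of rational functions on $\Fl$ can be checked
at generic points.

\subsection{The function $\varphi_0$}
For a generic $x$ put
$$
\varphi_k(x)=T_k+\frac{1-q}{1-x_{k+1}/x_k},\qquad 1\le k<n,
$$
and for a reduced decomposition $w=s_{k_1}\cdots s_{k_m}$ put
\begin{equation}\label{phi}
\varphi_w(x)=\varphi_{k_1}(x)\,\varphi_{k_2}(x^{s_{k_1}})\cdots
\varphi_{k_m}(x^{s_{k_1}\cdots s_{k_{m-1}}}).
\end{equation}
This is $T_w$ plus a combination of shorter basis elements.
Write $\varphi_0=\varphi_{w_0}$.

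\begin{lemma}\label{basis}
The product \eqref{phi} is the same for all reduced decompositions of $w$.
For a generic $x$ the vectors
$$
v_w=\varphi_{w^{-1}w_0}(x^w),\qquad w\in\Sn,
$$
form a basis of $M_x$, and $v_w$ has weight $x^w$. Every submodule of $M_x$
is spanned by some of these vectors.
\end{lemma}

\begin{proof}
Let $y$ be generic and let $v$ have weight $y^{s_k}$. Write
$\varphi_k(y)=T_k+a$, so that $a(y_k-y_{k+1})=(1-q)y_k$. By \eqref{cross},
\begin{align*}
X_k(T_k+a)v&=\bigl(y_kT_k+(1-q)y_k+ay_{k+1}\bigr)v=y_k(T_k+a)v,\\
X_{k+1}(T_k+a)v&=\bigl(y_{k+1}T_k-(1-q)y_k+ay_k\bigr)v=y_{k+1}(T_k+a)v.
\end{align*}
Thus $\varphi_k(y)v$ has weight $y$. So $\varphi_u(y)$ takes vectors of
weight $y^u$ to vectors of weight $y$, and $v_w$ has weight $x^w$, whichever
reduced decompositions are used. The $v_w$ form a basis by triangularity.
Their weights are distinct, which gives the claim on submodules.
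It also shows that $v_w$ is the only vector of weight $x^w$ with
coefficient $1$ at $T_{w^{-1}w_0}$. As $x$ and $w$ are arbitrary, the
first claim follows.
\end{proof}

The next statement is the first of the two theorems of \cite{GNP}.

\begin{theorem}\label{fusion}
The rational function $(\delta_\lambda\varphi_0)|_{\Fl}$ is regular at $z$,
and its value $E_\lambda$ at this point is not zero.
\end{theorem}

\subsection{An operator of rank one}
If $\ell(us_k)>\ell(u)$, then $T_u(T_k+1)=T_u+T_{us_k}$ and
$T_{us_k}(T_k+1)=q\,(T_u+T_{us_k})$. Therefore
\begin{equation}\label{ideal}
\Hf(T_k+1)=\Bigl\{\,\sum a_uT_u\Bigm| a_u=a_{us_k}\text{ for all }u\in\Sn\Bigr\}.
\end{equation}
Consider the left ideal
$$
N_\lambda=\bigcap_{k\in\Rl}\Hf(T_{n-k}+1),
$$
which is all of $\Hf$ if $\Rl$ is empty. By \eqref{ideal} it contains
$S=\sum_{u\in\Sn}T_u$, and $\tau(S)=1$. Define an element of $\An$ by
\begin{equation}\label{D}
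D_x=\prod_{(k,l)\in\Pl}\Bigl(1-\frac{X_l}{x_k}\Bigr)
\prod_{\substack{1\le k,l\le n\\ c_k\neq c_l}}\frac{X_l-x_k}{x_l-x_k}\,.
\end{equation}
It depends rationally on $x$, and none of the denominators vanishes at $x=z$.

\begin{proposition}\label{rankone}
The element $E_\lambda$ lies in $N_\lambda$ and has weight $z$ in $M_z$.
In this module
$$
D_z\cdot h=\tau(h)\,E_\lambda\qquad\text{for all }h\in N_\lambda.
$$
\end{proposition}

We prove the regularity and Proposition \ref{rankone} together in
Section 2. That $E_\lambda\neq0$ is Proposition \ref{nonzero}.

In particular, we get the closed formula $E_\lambda=D_z\cdot S$. For
example, let $\lambda$ have two rows, each of one box of content $0$.
Then $z=(1,1)$ and $E_\lambda=(1-X_2)\cdot(1+T_1)=1-q$.
The formula also shows that the element $E_\lambda$ defined over
$\mathbb C(q)$ can be specialized at any non-zero complex number which is
not a root of unity. The result is the element $E_\lambda$ defined over
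$\mathbb C$, to which all our statements apply.

\subsection{Irreducibility}
As $E_\lambda$ has weight $z$, the left ideal $V_\lambda=\Hf E_\lambda$ is
a submodule of $M_z$. The latter module is denoted by
$I_{w_0\cdot\chi_\lambda}$ in \cite{GNP}. Here is the second theorem of
that paper.

\begin{theorem}\label{main}
For every Cherednik diagram $\lambda$, the module $V_\lambda$ is
irreducible over $\Ha$.
\end{theorem}

\begin{proof}
By Theorem \ref{fusion} and Proposition \ref{rankone} we have
$\{0\}\neq V_\lambda\subset N_\lambda$. A non-zero submodule of $V_\lambda$
is a left ideal of $\Hf$, so by Lemma \ref{top} it contains some $h$ with
$\tau(h)=1$. Then it contains $D_z\cdot h=E_\lambda$, and equals $V_\lambda$.
\end{proof}

\section{Beginning of the proof of Theorem \ref{fusion}}

\subsection{Shuffles}
Call $w\in\Sn$ a \emph{shuffle} if $w^{-1}(k)<w^{-1}(k+1)$ for all
$k\in\Rl$. Equivalently, if we erase the numbers $w(n),w(n-1),\ldots,w(1)$
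from the diagram in this order, then each step erases the rightmost
remaining number of some row.

\begin{lemma}\label{shuffle}
Let $w\neq1$ be a shuffle such that $c_{w(l)}=c_l$ for all $l$.
Then $(w(l),l)\in\Pl$ for some $l$.
\end{lemma}

\begin{proof}
Let $p$ be the largest number with $w(p)\neq p$, and let $p$ lie in row $j$.
Just before $w(p)$ is erased, the remaining numbers are $1,\ldots,p$.
So $w(p)$ is the last number of some row $i<j$. By \eqref{order},
$$
\beta_i=c_{w(p)}=c_p\le\beta_j\le\beta_i.
$$
Hence $\beta_i=\beta_j$ and $p$ is the last number of row $j$. At this
moment, then, the rows $1,\ldots,j$ are intact and all the other rows are
empty.

Let $l$ be the first number of row $j$. The numbers $w(p-1),\ldots,w(l)$
have contents less than $\beta_j$, whereas each of the rows $1,\ldots,j$
ends with a content at least $\beta_j$. So none of these numbers is the
first to be erased from its row, and they all lie in the same row $i$ as
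$w(p)$. In particular $\alpha_i\le c_{w(l)}=c_l=\alpha_j$, and
\eqref{order} forces equality. Thus rows $i$ and $j$ are parallel, and
$w(l)$ is the first number of row $i$.
\end{proof}

\begin{lemma}\label{span}
For a generic $x\in\Fl$ the left ideal $N_\lambda$ is a submodule of $M_x$.
It lies in the span of those $v_w$ for which $w$ is a shuffle.
\end{lemma}

\begin{proof}
Let $k\in\Rl$. The coordinates of $x^{w_0s_{n-k}}$ in places $n-k$ and
$n-k+1$ are $x_k$ and $x_{k+1}=qx_k$. Hence $T_{n-k}+1$ is the weight vector
$v_{w_0s_{n-k}}$. So $N_\lambda$ is an intersection of submodules, and by
Lemma \ref{basis} it is spanned by some of the $v_w$.

Suppose that $v_w\in N_\lambda$, and put $u=w^{-1}w_0$. Then $v_w$ is $T_u$
plus shorter terms. For every $k\in\Rl$ it also involves $T_{us_{n-k}}$, by
\eqref{ideal}. So $\ell(us_{n-k})<\ell(u)$, that is $u(n-k+1)<u(n-k)$.
This is the inequality $w^{-1}(k)<w^{-1}(k+1)$.
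\end{proof}

\subsection{Interpolation}
We now apply the element \eqref{D} to the eigenbasis.

\begin{proof}[Proof of regularity and of Proposition \ref{rankone}]
Let $x\in\Fl$ be generic. On $v_w$ the element $D_x$ acts by the scalar
obtained from \eqref{D} by replacing each $X_l$ with $x_{w(l)}$. For $w=1$
this scalar is $\delta_\lambda(x)$. For a shuffle $w\neq1$ it is zero.
Indeed, by Lemma \ref{shuffle} there is a pair $(k,l)$ with $k=w(l)$ such
that either $c_k\neq c_l$ or $(k,l)\in\Pl$, and the factor of \eqref{D}
indexed by this pair vanishes.

We have $v_1=\varphi_0(x)$ and $\tau(v_1)=1$, while $\tau(v_w)=0$ for
$w\neq1$. So the coefficient of $v_1$ in any $h\in M_x$ is $\tau(h)$.
By Lemma \ref{span}, in $M_x$ we get
\begin{equation}\label{key}
D_x\cdot h=\tau(h)\,\delta_\lambda(x)\,\varphi_0(x)
\qquad\text{for all }h\in N_\lambda.
\end{equation}
For a fixed $h$ the left hand side is a rational function on $\Fl$ which is
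regular at $z$, because the matrices of $X_1,\ldots,X_n$ on $M_x$ are
polynomial in $x$. Taking $h=S$, we see that
$(\delta_\lambda\varphi_0)|_{\Fl}$ is regular at $z$. Evaluating
\eqref{key} at $z$ now gives $D_z\cdot h=\tau(h)E_\lambda$.

Finally, for generic $x\in\Fl$ the vector
$\delta_\lambda(x)\varphi_0(x)=D_x\cdot S$ has weight $x$ in $M_x$. By
Lemma~\ref{span} it lies in the subspace $N_\lambda$, which does not depend
on $x$. Both properties are identities between functions regular at $z$,
so they hold at $x=z$.
\end{proof}

\section{End of the proof of Theorem \ref{fusion}}

It remains to show that $E_\lambda\neq0$. Call a \emph{block} the set of all
numbers in a maximal family of mutually parallel rows; the family may
consist of one row. By \eqref{order} the blocks are intervals. So the
permutations preserving every block form a subgroup $G\subset\Sn$ generated
by simple transpositions. Let $g$ be its longest element, and write
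$w_0=gd$. For $u\in G$ we have
\begin{equation}\label{add}
\ell(ud)=\ell(w_0)-\ell(ug)=\ell(u)+\ell(d).
\end{equation}
Define a linear functional $\sigma$ on $\Hf$ by
$$
\sigma(T_{ud})=q^{\ell(u)}\ \text{ for }u\in G,\qquad
\sigma(T_w)=0\ \text{ for }w\notin Gd.
$$

\begin{proposition}\label{nonzero}
We have $\sigma(E_\lambda)\neq0$.
\end{proposition}

\begin{proof}
For a generic $x$ write $\varphi_0(x)=\varphi_g(x)\,\varphi_d(x^g)$.
The first factor is a combination of the $T_u$ with $u\in G$. The second is
$T_d$ plus a combination of $T_w$ with $\ell(w)<\ell(d)$. By \eqref{add}
such a $w$ is not in $Gd$. Since $\varphi_g(x)T_w$ involves only basis
elements from the coset $Gw$, it is killed by $\sigma$.
Hence $\sigma(\varphi_0(x))=\sigma(\varphi_g(x)T_d)$. By \eqref{add} this is
the image of $\varphi_g(x)$ under the homomorphism $\Hf\to K$ taking every
$T_k$ to $q$. The ratios $x_l/x_k$ in the factors of $\varphi_g(x)$
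correspond bijectively to the inversions of $g^{-1}=g$, that is to the
pairs $k<l$ lying in one block. Therefore
\begin{equation}\label{product}
\sigma(\varphi_0(x))=\prod\Bigl(q+\frac{1-q}{1-x_l/x_k}\Bigr)
=\prod\frac{1-q\,x_l/x_k}{1-x_l/x_k}\,,
\end{equation}
where the products are taken over these pairs.

Now let $x\in\Fl$. A pair $k<l$ lying in one row contributes the non-zero
constant $(1-q^{l-k+1})/(1-q^{l-k})$. Group the other pairs according to the
two rows containing them. Take two parallel rows of length $m$ with first
numbers $k<l$, and put $t=x_l/x_k$. Together with the factor $1-t$ of
$\delta_\lambda(x)$, they contribute
\begin{align*}
(1-t)\prod_{i,j=0}^{m-1}\frac{1-tq^{j-i+1}}{1-tq^{j-i}}
&=(1-t)\prod_{i=0}^{m-1}\frac{1-tq^{m-i}}{1-tq^{-i}}\\
&=(1-tq^m)\prod_{i=1}^{m-1}\frac{1-tq^{i}}{1-tq^{-i}}
\end{align*}
to $\sigma(\delta_\lambda(x)\varphi_0(x))$. At $x=z$ we have $t=1$, where the
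last expression is regular and non-zero. Thus $\sigma(E_\lambda)$ is a
product of non-zero elements of $K$.
\end{proof}

The proofs of Theorems \ref{fusion} and \ref{main} are now complete.
The value of the last display at $t=1$ is
$(-1)^m q^{m(m-1)/2}(q^m-1)$, which is the constant $f_m$ of
\cite[Section~3]{GNP}. We end with the supplement announced in the
Introduction.

\begin{corollary}
Different Cherednik diagrams $\lambda$ give non-isomorphic modules
$V_\lambda$.
\end{corollary}

\begin{proof}
The sequence $c=(c_1,\ldots,c_n)$ determines $\lambda$, because
$\alpha_{i+1}\le\beta_i$ and so $k\in\Rl$ exactly when $c_{k+1}=c_k+1$.
Order $\mathbb Z^n$ by comparing sequences at the last place where they
differ. As $E_\lambda$ has weight $z$, it suffices to show that $e\ge c$
whenever $V_\lambda$ has a non-zero vector of weight
$(q^{e_1},\ldots,q^{e_n})$.

First, $e=c^w$ for some shuffle $w$. Otherwise choose for each shuffle $w$ a
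place $p$ with $e_p\neq c_{w(p)}$, and multiply the corresponding elements
$X_p-x_{w(p)}$. By Lemma \ref{span} the product kills $N_\lambda\subset M_x$
for generic $x\in\Fl$, and hence for $x=z$. But for $x=z$ it does not kill
our vector, a contradiction.

Next we prove that $c^w\ge c$ for every shuffle $w$, by induction on $r$.
Let $l$ be the first number of row $r$, and let $w(n)$ lie in row $i$.
Then $c_{w(n)}=\beta_i\ge\beta_r=c_n$, so we may assume that
$\beta_i=\beta_r$. If some $w(p)$ with $p\ge l$ lies outside row $i$, take
the largest such $p$. Then $c^w$ and $c$ agree after place $p$, while $w(p)$
ends its row, so that $c_{w(p)}\ge\beta_r>c_p$. If there is no such $p$, then
row $i$ is at least as long as row $r$. By \eqref{order} these rows have the
same contents, and $w(l),\ldots,w(n)$ fill row $i$. Thus $c^w$ and $c$ agree
from place $l$ on. The rows other than $i$ carry the same contents as the
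rows $1,\ldots,r-1$, so the induction hypothesis applies to the first $l-1$
places.
\end{proof}

\begin{thebibliography}{JKLMZ}

\bibitem[AK]{AK}
T.~Akasaka and M.~Kashiwara,
\emph{Finite-dimensional representations of quantum affine algebras},
Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 839--867.

\bibitem[C1]{C1}
I.~Cherednik,
\emph{Special bases of irreducible representations of a degenerate affine
Hecke algebra}, Funct. Anal. Appl. \textbf{20} (1986), 76--78.

\bibitem[C2]{C2}
I.~Cherednik,
\emph{A new interpretation of Gelfand--Tzetlin bases},
Duke Math. J. \textbf{54} (1987), 563--577.

\bibitem[GNP]{GNP}
V.~Guizzi, M.~Nazarov and P.~Papi,
\emph{Cyclic generators for irreducible representations of affine Hecke
algebras}, arXiv:0809.1561.

\bibitem[IMO]{IMO}
A.~Isaev, A.~Molev and A.~Os'kin,
\emph{On the idempotents of Hecke algebras},
Lett. Math. Phys. \textbf{85} (2008), 79--90; arXiv:0804.4214.

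\bibitem[JKLMZ]{JKLMZ}
N.~Jing, I.~Kashuba, M.~Liu, A.~Molev and J.~Zhang,
\emph{Fusion procedure for the Hecke--Clifford superalgebra},
arXiv:2611.39520.

\bibitem[KKKO]{KKKO}
S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh,
\emph{Simplicity of heads and socles of tensor products},
Compos. Math. \textbf{151} (2015), 377--396; arXiv:1404.4125.

\bibitem[K]{K}
S.-I.~Kato,
\emph{Irreducibility of principal series representations for Hecke algebras
of affine type}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981),
929--943.

\bibitem[KR]{KR}
A.~Kleshchev and A.~Ram,
\emph{Representations of Khovanov--Lauda--Rouquier algebras and
combinatorics of Lyndon words}, Math. Ann. \textbf{349} (2011), 943--975;
arXiv:0909.1984.

\bibitem[L]{L}
B.~Leclerc,
\emph{Dual canonical bases, quantum shuffles and $q$-characters},
Math. Z. \textbf{246} (2004), 691--732.

\bibitem[M]{M}
A.~Molev,
\emph{On the fusion procedure for the symmetric group},
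Rep. Math. Phys. \textbf{61} (2008), 181--188; arXiv:math/0612207.

\bibitem[R]{R}
J.~Rogawski,
\emph{On modules over the Hecke algebra of a $p$-adic group},
Invent. Math. \textbf{79} (1985), 443--465.

\bibitem[Z]{Z}
A.~Zelevinsky,
\emph{Induced representations of reductive $p$-adic groups II. On
irreducible representations of $GL(n)$},
Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980), 165--210.

\end{thebibliography}

\end{document}
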